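# Chiral soliton lattice at fixed pressure: ground state at next-to-leading order and onset to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the ground state of the chiral soliton lattice in quantum chromodynamics (QCD) at next-to-leading order of chiral perturbation theory, at nonzero baryon chemical potential, temperature and magnetic field. Previous work gave the one-loop free energy of the leading-order state, in an expansion that fails at the phase boundary. By working at fixed pressure, we obtain the corrected profile, chiral condensate, period and equation of state in closed form. The correction to the period is uniformly small down to zero density. This proves, at this order and wherever the loop expansion is controlled, that the transition from the normal phase is continuous and proceeds by domain wall formation. An effective theory of fluctuating walls then fixes the form of the onset to all orders. We also supply a term missing from the published one-loop magnetization.

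## 1 Introduction

In a magnetic field $B$, the chiral anomaly gives baryon number to a domain wall of the neutral pion field [1]. At sufficiently large baryon chemical potential $\mu$, the QCD vacuum therefore gives way to a periodic stack of such walls, the chiral soliton lattice (CSL) [2]. This prediction was made at the leading order (LO) of chiral perturbation theory ($\chi$PT).

Fluctuations were included in two steps. Ref. [3] computed the free energy of a single wall at next-to-leading order (NLO). It located the phase boundary by assuming that the CSL appears through wall formation, and noted that a fluctuation-induced first-order transition was not excluded. Brauner and Kolešová [4] then computed the NLO free energy of the LO lattice with arbitrary period, and supported the assumption by comparing two numerical estimates of the boundary. To our knowledge, this is still the most accurate treatment. Later work on charged pion crystals [5], domain-wall Skyrmions [6,7], inhomogeneous fields [8] and the force between walls [9] starts from the LO lattice.

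Three problems remain. First, the NLO ground state itself is unknown. Second, the expansion at fixed $\mu$ breaks down near the phase boundary, and has no starting point where the CSL is favored at NLO but not at LO. Third, the order of the transition has not been derived.

We solve these problems by expanding at fixed pressure. The main result is the NLO equation of state (4.6)–(4.7), together with the ground state (4.4)–(4.5) and the uniform bound (5.4). We then go beyond NLO and derive the onset law (5.7) to all orders. This last step is an effective field theory argument, and we check it against the explicit one-loop calculation.

Several of our tools are borrowed. Classical kink chains were described at constant pressure in ref. [10]. Diagonal resolvents were used to construct self-consistent crystals in ref. [11]. One-loop energies of sine-Gordon chains and one-loop profiles of isolated walls appear in refs. [12] and [13]. The logarithmic onset of wall lattices in three dimensions, and the effect of wall roughness on exponential forces, are familiar from statistical mechanics [14–16].

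Section 2 recasts the LO solution in terms of pressure, and section 3 sets up the one-loop problem. The ground state and its thermodynamics follow in section 4. Section 5 deals with the onset, and section 6 discusses the limits of the results. Technical steps are collected in two appendices.

## 2 Chiral soliton lattice at leading order

We use two-flavor $\chi$PT with the power counting of refs. [3,4] and a uniform external field along the $z$-axis. We set the elementary charge and the LO pion mass $m_\pi$ to one, and write $f$ for the LO decay constant. The loop expansion is then an expansion in $1/f^2$ at fixed $B$ and temperature $T$. All free energies are measured from the normal phase.

### 2.1 Fixed-pressure formulation

Consider neutral backgrounds $\Sigma=e^{i\tau_3\phi(z)}$ in which $\phi$ grows by $2\pi$ over each period $L$. We treat the gradient $q=\phi'>0$ as a function of $\phi$, and denote integrals over one period by $\oint$. The anomalous term is topological, so the free energy density is

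$$
\mathcal F=\frac1L\Big(\mathcal E-\frac{\mu B}{2\pi}\Big),\qquad L=\oint\frac{d\phi}{q}. \tag{2.1}
$$

Here $\mathcal E$ is the free energy per wall and unit area, which is independent of $\mu$. Define the Gibbs free energy per wall,

$$
G(P)=\min_q\,(\mathcal E+PL). \tag{2.2}
$$

If $P>0$ is chosen so that $G(P)=\mu B/2\pi$, every profile satisfies $\mathcal F\ge-P$, with equality for the minimizer. Thus $P$ is the excess pressure of the ground state along the field. The chemical potential, period and baryon density are

$$
\mu=\frac{2\pi}{B}G(P),\qquad L=G'(P),\qquad n_B=\frac{B}{2\pi L}. \tag{2.3}
$$

### 2.2 Classical ground state

At LO,

$$
\mathcal E_0=f^2\oint d\phi\Big[\frac q2+\frac{2\sin^2(\phi/2)}{q}\Big]. \tag{2.4}
$$

The integrand of $\mathcal E_0+PL$ is strictly convex in $1/q$. Its unique minimum is $q^2=4x$, where

$$
x\equiv\kappa+\sin^2\frac\phi2,\qquad \kappa\equiv\frac{P}{2f^2}. \tag{2.5}
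$$

This is the solution of ref. [2], $\phi_0(z)=\pi+2\,\mathrm{am}(z/k,k)$, with elliptic modulus $k=(1+\kappa)^{-1/2}$.

We abbreviate $h\equiv1+2\kappa$ and $g\equiv\kappa(1+\kappa)$, so that $h^2=1+4g$. On the classical solution, $\cos\phi=h-2x$ and

$$
x'^2=4x(-x^2+hx-g),\qquad x''=2(-3x^2+2hx-g). \tag{2.6}
$$

These imply two identities that will do all our $z$-integrals,

$$
\frac gx=x+\frac12\Big(\frac{x'}{x}\Big)',\qquad 3x^2=2hx-g-\frac{x''}2. \tag{2.7}
$$

In terms of the complete elliptic integrals $K(k)$ and $E(k)$,

$$
L_0=2kK,\qquad J\equiv\oint x\,dz=\frac{2E}{k},\qquad \partial_\kappa J=\frac{L_0}2,\qquad \partial_\kappa L_0=-\frac{J}{2g}. \tag{2.8}
$$

The classical Gibbs free energy is $G_0=4f^2J$. The onset corresponds to $\kappa\to0$, where $J\to2$ and $L_0=\log(16/\kappa)+o(1)$.

## 3 Setup of the next-to-leading-order calculation

### 3.1 One-loop functional

Write $\Sigma=\sqrt{1-\rho^2}\,e^{i\tau_3\phi}+i(\pi_1\tau_1+\pi_2\tau_2)/f$, with $\rho^2=(\pi_1^2+\pi_2^2)/f^2$. Up to second order in the charged fields, the Euclidean Lagrangian is

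$$
\frac{f^2}{2}(1-\rho^2)(\partial\phi)^2+\frac12(D\pi_1)^2+\frac12(D\pi_2)^2-f^2\Big(1-\frac{\rho^2}2\Big)\cos\phi .
$$

For any profile, separation of variables gives the fluctuation operators $-\partial_z^2+s+V_\nu$ of refs. [2,4]. The label $\nu=0,\pm$ distinguishes neutral from charged pions, and

$$
V_0=\cos\phi,\qquad V_\pm=\cos\phi-q^2. \tag{3.1}
$$

The parameter $s$ collects the Matsubara frequency $\omega_n=2\pi nT$ and the transverse motion. We denote the corresponding sums by

$$
\langle F\rangle_0=\frac T2\sum_n\int\frac{d^2p_\perp}{(2\pi)^2}F(\omega_n^2+p_\perp^2),\qquad
\langle F\rangle_\pm=\frac{BT}{2\pi}\sum_n\sum_{j=0}^\infty F\big(\omega_n^2+(2j+1)B\big). \tag{3.2}
$$

Let $e^{\gamma_\nu(s)}$ be the factor by which the growing solution of $\psi''=(s+V_\nu)\psi$ increases over one period, and put $w\equiv\sqrt{s+1}$. The logarithm of the determinant per period, relative to the normal phase, is $\gamma_\nu-Lw$ (appendix A). Adding the NLO operators in the basis of ref. [4] gives

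$$
\mathcal E_1=\sum_\nu\langle\gamma_\nu-Lw\rangle_\nu+\oint dz\big[-\ell_1q^4+\ell_2q^2\cos\phi-\ell_3(\cos^2\phi-1)\big]. \tag{3.3}
$$

At NLO, only the value and the first variation of this functional on the classical solution are needed. In particular, $G=G_0+\mathcal E_1[\phi_0]$, with $\phi_0$ taken at the same pressure.

### 3.2 Renormalization

We use dimensional regularization in $4-2\epsilon$ dimensions at the scale $m_\pi$, and set $\lambda\equiv(1/\epsilon+1)/32\pi^2$. In terms of the standard constants $\bar l_i$ [4,17],

$$
\ell_1=-\lambda+\frac{\bar l_1+2\bar l_2}{96\pi^2},\qquad
\ell_2=-2\lambda+\frac{\bar l_4}{16\pi^2},\qquad
\ell_3=-\frac32\lambda+\frac{4\bar l_4-\bar l_3}{64\pi^2}. \tag{3.4}
$$

Only two divergent sums occur. The proper-time representation gives $\langle w^{-1}\rangle_\pm=-4\lambda+I_\pm$ and $\langle w^{-3}\rangle_\pm=8\lambda+H_\pm$, where

$$
\begin{gathered}
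I_\pm=\frac1{8\pi^2}\int_0^\infty\frac{dt}{t^2}e^{-t}(\Theta-1),\qquad
H_\pm=\frac1{4\pi^2}\Big[\int_0^\infty\frac{dt}{t}e^{-t}(\Theta-1)-1\Big],\\
\Theta\equiv\frac{Bt}{\sinh Bt}\sum_{l\in\mathbb Z}e^{-l^2/4tT^2}.
\end{gathered}\tag{3.5}
$$

The neutral sums, with finite parts $I_0$ and $H_0$, are one half of the charged ones at $B=0$.

At large $s$, the WKB expansion reads

$$
\gamma_\nu-Lw=\oint dz\Big[\frac{V_\nu-1}{2w}-\frac{(V_\nu-1)^2}{8w^3}\Big]+O(w^{-5}).
$$

The pole part of the determinants is therefore

$$
-\lambda\oint dz\big[\tfrac12(V_0^2-1)+V_\pm^2-1\big]=-\lambda\oint dz\big[q^4-2q^2\cos\phi+\tfrac32(\cos^2\phi-1)\big].
$$

It cancels against (3.4) for every profile, so we may drop $\lambda$ throughout. From now on the $\ell_i$ denote their finite parts. For any $F=F_1/w+F_3/w^3+O(w^{-5})$, the bracket stands for

$$
\langle F\rangle_\nu\equiv F_1I_\nu+F_3H_\nu+\big\langle F-F_1/w-F_3/w^3\big\rangle_\nu, \tag{3.6}
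$$

where the last sum converges.

### 3.3 Local pressure

Define $\Pi\equiv-\delta\mathcal E_1/\delta(1/q)$, evaluated on the classical solution. Stationarity of $\mathcal E_0+\mathcal E_1+PL$ gives, to NLO, the algebraic equation

$$
q^2=4x-\frac{2\Pi}{f^2}. \tag{3.7}
$$

It states that the sum of the classical pressure and the fluctuation pressure $\Pi$ is independent of $z$.

Let $R_\nu(z)$ be the diagonal of the resolvent $(-\partial_z^2+s+V_\nu)^{-1}$. We show in appendix A that

$$
\frac{\delta\gamma_\nu}{\delta(1/q)}=2(s+V_\nu)R_\nu-\frac12R_\nu''-q\frac{\partial V_\nu}{\partial q}R_\nu\equiv\frac{N_\nu}{2\sqrt{\Delta_\nu}}. \tag{3.8}
$$

On the CSL, the resolvents are polynomials in $x$. With $a\equiv3(s-3h)$ and $b\equiv s(s-3h)+9g$,

$$
\begin{aligned}
R_0&=\frac{x+s}{2\sqrt{\Delta_0}},&\Delta_0&=s(s+\kappa)(s+1+\kappa),\\
R_\pm&=\frac{9x^2+ax+b}{2\sqrt{\Delta_\pm}},&\Delta_\pm&=s\,b\,(s^2-2hs-3),
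\end{aligned}\tag{3.9}
$$

and the numerators in (3.8) are

$$
\begin{aligned}
N_0&=-x^2-2sx+2s(s+h)+g,\\
N_\pm&=54x^3+5ax^2+2bx+2(s+h)b+ag.
\end{aligned}\tag{3.10}
$$

The largest zero of $\Delta_\pm$ is $h+\sqrt{h^2+3}$. The lowest charged mode is thus stable if and only if

$$
\kappa<\kappa_B\equiv\frac{(B-3)(B+1)}{4B}. \tag{3.11}
$$

This is the known threshold for charged pion condensation [2]. We assume (3.11), and hence $B>3$, in what follows.

A local term $\mathcal L(q,\phi)$ in (3.3) contributes $q\,\partial_q\mathcal L-\mathcal L$ to the pressure. Altogether,

$$
\Pi=\sum_\nu\Big\langle w-\frac{N_\nu}{2\sqrt{\Delta_\nu}}\Big\rangle_\nu-48\ell_1x^2+4\ell_2(hx-2x^2)+4\ell_3(g-hx+x^2). \tag{3.12}
$$

Although the one-loop functional is nonlocal, its variation on the CSL is just a cubic polynomial, $\Pi=c_0+c_1x+c_2x^2+c_3x^3$.

## 4 Chiral soliton lattice at next-to-leading order

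### 4.1 Profile and chiral condensate

The two highest coefficients of $\Pi$ are

$$
c_3=-27\langle\Delta_\pm^{-1/2}\rangle_\pm,\qquad
c_2=\tfrac12\langle\Delta_0^{-1/2}\rangle_0-\tfrac52\langle a\Delta_\pm^{-1/2}\rangle_\pm-48\ell_1-8\ell_2+4\ell_3. \tag{4.1}
$$

We trade the other two for $A\equiv c_0+gc_2+\frac23ghc_3$ and $C\equiv c_1-\frac13gc_3$. Inserting (3.10) gives

$$
A=\Big\langle w-\frac{s(s+h)}{\sqrt{\Delta_0}}\Big\rangle_0+\Big\langle w-\frac{s[(s+h)(s-3h)+18g]}{\sqrt{\Delta_\pm}}\Big\rangle_\pm-\frac{g(4\bar l_1+8\bar l_2+\bar l_3)}{8\pi^2}, \tag{4.2}
$$

$$
C=\Big\langle\frac{s}{\sqrt{\Delta_0}}\Big\rangle_0-\Big\langle\frac{s(s-3h)}{\sqrt{\Delta_\pm}}\Big\rangle_\pm+\frac{h\bar l_3}{16\pi^2}. \tag{4.3}
$$

The subtraction coefficients $(F_1,F_3)$ are $(-\kappa,\kappa^2+\kappa/2)$ for the neutral bracket in (4.2), and $(-\kappa,-7\kappa^2-15\kappa/2)$ for the charged one. They are $(1,-\kappa)$ for both brackets in (4.3).

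To solve (3.7), parameterize the field as $\phi=\phi_0(\zeta)$. Then $dz/d\zeta=1+\Pi/(4f^2x)$ to NLO, which is integrated by means of (2.7). The NLO ground state is

$$
\phi=\phi_0(\zeta),\qquad
z=\zeta+\frac1{4f^2}\Big[\frac Ag X(\zeta)+C\zeta+\frac{c_0}{2g}\frac{x'}{x}-\frac{c_3}{6}x'\Big]. \tag{4.4}
$$

Here $x=\mathrm{dn}^2(\zeta/k,k)/k^2$, the primes refer to $\zeta$, and $X(\zeta)=\int_0^\zeta x\,d\zeta'=E(\mathrm{am}(\zeta/k,k),k)/k$ is an incomplete elliptic integral.

The field $\phi$ depends on the parameterization of $\Sigma$, so we also give an observable. Let $\Phi$ have the scalar and neutral pseudoscalar quark condensates as its real and imaginary parts, in units of the LO vacuum condensate. A source $\chi$ for these condensates replaces $\cos\phi$ by $\mathrm{Re}(\chi^*e^{i\phi})$ in (2.4), (3.1) and (3.3). Differentiating with respect to it gives

$$
\Phi=e^{i\phi}\Big\{1-\frac1{f^2}\big[\langle R_0\rangle_0+\langle R_\pm\rangle_\pm+4\ell_2x-2\ell_3(h-2x)\big]\Big\}, \tag{4.5}
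$$

up to the usual constant contact term. The phase is given by (4.4), and the modulus is a quadratic polynomial in $x$.

### 4.2 Equation of state

Over one period, $\zeta$ advances by $L_0$ and $X$ by $J$. The NLO period is therefore

$$
\boxed{\;L=L_0+\frac1{4f^2}\Big(\frac{JA}{g}+L_0C\Big).\;} \tag{4.6}
$$

Integrating $G'(P)=L$, we obtain

$$
\boxed{\;\frac{\mu B}{2\pi}=\sigma+2f^2\int_0^\kappa L\,d\kappa',\qquad P=2f^2\kappa,\qquad n_B=\frac{B}{2\pi L}.\;} \tag{4.7}
$$

The integration constant $\sigma=G(0)$ is the tension of an isolated wall, computed in refs. [3,4]. In our notation it reads

$$
\sigma=8f^2-\Big\langle\log\frac{w+1}{w-1}\Big\rangle_0-\Big\langle\log\frac{(w+1)(w+2)}{(w-1)(w-2)}\Big\rangle_\pm-\frac{16\bar l_1+32\bar l_2+3\bar l_3}{72\pi^2}. \tag{4.8}
$$

Equations (4.6)–(4.7) give the equation of state parametrically in $\kappa$. They start exactly at $\mu_c=2\pi\sigma/B$, whether this lies above or below the LO boundary.

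We can test the result against ref. [4], since (4.6) implies $\partial_\kappa\mathcal E_1=\frac12(JA/g+L_0C)$. The zero-temperature free energy found there, multiplied by $L_0$, contains the terms

$$
\frac{\bar l_1+2\bar l_2}{18\pi^2}(gL_0-2hJ)+\frac{\bar l_3}{24\pi^2}\Big(gL_0-\frac{hJ}2\Big)+\frac{(2g+\frac34)L_0-hJ}{24\pi^2}\log\big(\sqrt\kappa+\sqrt{1+\kappa}\big).
$$

Differentiating with the help of (2.8) reproduces the low-energy constants in (4.2)–(4.3). It also reproduces the coefficient of the logarithm in the neutral brackets, which are elementary at $T=0$.

The charged sector can be tested in the chiral limit, where $\kappa\to\infty$ at fixed $s/\kappa$. There $N_\pm/2\sqrt{\Delta_\pm}\to s/\sqrt{s-q^2}$. This equals $(1-q\partial_q)\sqrt{s-q^2}$, as it must for a constant gradient.

As $\kappa\to\kappa_B$, the functions $A$ and $C$ diverge at worst as $(\kappa_B-\kappa)^{-1/2}$. This singularity is integrable, so $\mathcal E_1$ stays finite at the condensation threshold even for $T>0$, contrary to a remark in ref. [4].

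### 4.3 Magnetization

The magnetization density in excess of the normal phase is $\Delta\mathcal M=\partial P/\partial B$ at fixed $\mu$ and $T$. Differentiating $G=\mu B/2\pi$ gives

$$
\Delta\mathcal M=\frac1L\Big(\frac{\mu}{2\pi}-\frac{\partial\mathcal E_1}{\partial B}\Big|_\kappa\Big),\qquad
\mathcal E_1=\sigma-8f^2+\frac12\int_0^\kappa\Big(\frac{JA}g+L_0C\Big)d\kappa'. \tag{4.9}
$$

The result of ref. [4] corresponds to using the LO period at the given $\mu$ in this formula. That omits a term of the same order as the one kept. At fixed $\mu$, the parameter $\kappa$ shifts by $-\mathcal E_1/(2f^2L_0)$. Combining this shift with (4.6), we find the missing contribution,

$$
\delta\mathcal M=-\frac{\mu}{8\pi f^2L_0^2}\Big(\frac{JA}{g}+L_0C+\frac{J\mathcal E_1}{gL_0}\Big). \tag{4.10}
$$

It arises because the one-loop free energy, unlike the classical one, is not stationary in $k$. For example, in the chiral limit $\mathcal F$ contains $-\ell_1(\mu B/4\pi^2f^2)^4$, and the $B$-derivative of this term comes entirely from (4.10).

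The last term in (4.10) diverges as $\kappa\to0$, which shows how the expansion at fixed $\mu$ fails. The unexpanded form (4.9) is free of this problem.

## 5 Onset of the chiral soliton lattice

### 5.1 Dilute limit

Setting $\kappa=0$ in (4.3) gives $C(0)=I_0-I_\pm+\bar l_3/16\pi^2$. On the other hand, expanding (2.4) and (3.3) to second order around $\phi=0$ gives the screening mass $M$ of the neutral pion,

$$
M^2=1+\frac1{f^2}\Big[\frac{I_\pm-I_0}2+2(\ell_3-\ell_2)\Big]=1-\frac{C(0)}{2f^2}. \tag{5.1}
$$

The ratio $A/g$ has a finite limit at $T=0$. For $T>0$, the static phonons make it grow logarithmically. Appendix B shows that

$$
\frac Ag=\alpha+\frac{T}{16\pi}\Big(\log\frac{16}\kappa-3\Big)+o(1),
$$

where

$$
\begin{aligned}
\alpha={}&-I_0+\frac{H_0}2+\frac12\Big\langle\frac1{sw^3}\Big\rangle'_0-I_\pm-\frac{15}2H_\pm\\
&-\frac32\Big\langle\frac1{w^3}\Big(\frac1s+\frac{16}{s-3}\Big)\Big\rangle_\pm-\frac{4\bar l_1+8\bar l_2+\bar l_3}{8\pi^2}.
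\end{aligned}\tag{5.2}
$$

The prime means that the $n=0$ mode is omitted when $T>0$. To NLO, the period of the dilute lattice is thus

$$
L=\Big(\frac1M+\eta\Big)\log\frac{32f^2}{P}+\frac{\alpha}{2f^2}-3\eta+o(1),\qquad \eta=\frac{T}{32\pi f^2}. \tag{5.3}
$$

The one-loop correction is no more singular than the classical term. This is the advantage of working at fixed pressure.

### 5.2 Order of the transition

The last observation extends to the whole stable range. Fix $B>3$, $T\ge0$ and any $\kappa_1\in(0,\kappa_B)$. We prove in appendix B that there is a constant $\mathcal K$, independent of $f$, such that the period (4.6) satisfies

$$
|L-L_0|\le\frac{\mathcal K}{f^2}L_0,\qquad \big|\kappa\,\partial_\kappa(L-L_0)\big|\le\frac{\mathcal K}{f^2}\qquad\text{for all }0<\kappa\le\kappa_1. \tag{5.4}
$$

By (2.8), $-\kappa\partial_\kappa L_0=kE\ge(1+\kappa_1)^{-1/2}$. Suppose that the loop expansion is controlled, in the sense that $f^2>\mathcal K\sqrt{1+\kappa_1}$. Then $L(P)$ is positive and strictly decreasing, and it diverges as $P\to0$. Hence $G(P)$ is strictly increasing and strictly concave.

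The free energy per wall at fixed period, $\mathcal E=G-PL$, obeys $d\mathcal E/dL=-P<0$. It is strictly convex and tends to $\sigma$ as $L\to\infty$. This has three consequences.

* Every lattice in this range has $\mathcal E>\sigma$. The walls repel, and no lattice of finite period is favored for $\mu\le\mu_c$.
* For each $\mu$ between $\mu_c$ and $\mu(\kappa_1)$, there is exactly one equilibrium lattice.
* The density $n_B(\mu)$ rises continuously and monotonically from zero at $\mu_c$.

Denser lattices, with $\kappa_1<\kappa<\kappa_B$, cannot preempt the transition at large $f$ either. Their classical cost $\mathcal E_0-8f^2$ is positive and of order $f^2$, whereas $\mathcal E_1$ is bounded. The transition is therefore continuous and occurs by domain wall formation, as assumed in refs. [3,4].

### 5.3 Onset to all orders

One might still worry that higher loops bring higher powers of $\log P$ into (5.3). We now use effective field theory to show that they do not.

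Two spectral properties are needed. The only gapless mode of an isolated wall is its displacement. Also, the lightest state exchanged along $z$ is a single neutral pion, separated by a gap from all others. For $B>3$, both hold at tree level, and so persist at every order of the loop expansion.

Take first $T>0$. As $P\to0$, the transverse correlation length diverges, so we may integrate out everything except the static displacements $u_j(\boldsymbol x_\perp)$ of the walls. Translation invariance and the pion pole fix the leading terms of the resulting free energy,

$$
\sum_j\int d^2x_\perp\Big[\sigma+\frac{\tilde\sigma}2(\nabla u_j)^2+Ue^{-M(L+u_{j+1}-u_j)}\Big]. \tag{5.5}
$$

Here $\sigma$, $\tilde\sigma$ and $M$ are the exact tension, stiffness and screening mass. The anomalous term counts only the magnetic flux through a wall and does not depend on $u_j$. The matching is free of infrared singularities, so all coefficients have ordinary loop expansions. Their LO values are $\tilde\sigma=8f^2$ and $U=32f^2>0$. Terms with more derivatives, and the exchange of heavier states, are suppressed by positive powers of $P$, up to logarithms.

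The theory (5.5) is two-dimensional and has no derivative interactions. Normal ordering therefore removes all its ultraviolet divergences in perturbation theory [18]. Integrating out momenta between $\Lambda'$ and $\Lambda$ gives each $u_j$ the variance $(T/2\pi\tilde\sigma)\log(\Lambda/\Lambda')$. This multiplies $U$ by $(\Lambda/\Lambda')^{2\eta}$, where

$$
\eta=\frac{TM^2}{4\pi\tilde\sigma} \tag{5.6}
$$

is the capillary parameter known from the theory of wetting [16].

After rescaling $u_j$ to canonical form, the only dimensionful parameter is $U\Lambda^{2\eta}e^{-ML}/T$, whose mass dimension is $2+2\eta$. The interaction free energy per wall, $W=\mathcal E-\sigma$, is such that $W/T$ has dimension two. Hence $W\propto e^{-ML/(1+\eta)}$. Using $P=-dW/dL$ and (2.3), we obtain

$$
\boxed{\;L\simeq\xi\log\frac{P_*}{P},\qquad \mu-\mu_c\simeq\frac{2\pi P_*}{B}(L+\xi)e^{-L/\xi},\qquad \xi=\frac{1+\eta}{M},\;} \tag{5.7}
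$$

with a constant $P_*$. The corrections vanish as a power of $P$.

At $T=0$, the walls fluctuate in $2+1$ dimensions. The variance of $u_j$ is then infrared finite, and soft loops are suppressed by $\sqrt P$. Thus (5.7) holds with $\eta=0$.

The LO value of (5.6) is $T/32\pi f^2$. The coefficient $\xi$ therefore agrees with (5.3), which was derived without reference to (5.5). The same comparison gives the amplitude at NLO,

$$
P_*=32f^2\exp\Big(\frac{\alpha}{2f^2}-3\eta\Big). \tag{5.8}
$$

Equation (5.7) also determines the most singular term of the free energy at fixed period for any number of loops. It is obtained by expanding $e^{-L/\xi}=e^{-L}\sum_n[(1-1/\xi)L]^n/n!$.

Finally, the baryon density obeys

$$
\lim_{\mu\to\mu_c^+}n_B\log\frac1{\mu-\mu_c}=\frac{BM}{2\pi(1+\eta)}. \tag{5.9}
$$

At $T=0$, boost invariance along the field identifies $M$ with the rest energy of the neutral pion. The right-hand side of (5.9) is then fixed by the spectrum at $\mu=0$, which lattice QCD can access without a sign problem.

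## 6 Summary and discussion

We have constructed the NLO ground state of the CSL and its equation of state. The calculation closes because the fluctuation pressure is a cubic polynomial in $\sin^2(\phi/2)$. At fixed pressure, the correction to the period is uniformly small up to the phase boundary, and the transition is continuous. To all orders, fluctuations change the onset law only through $\mu_c$, $\xi$ and $P_*$.

For orientation, take the parameters of ref. [4]: $m_\pi=142$ MeV, $f=86$ MeV and $(\bar l_1,\bar l_2,\bar l_3)=(-0.4,4.3,3.53)$. At $T=0$ and $B=5m_\pi^2$, evaluating the formulas of appendix B.3 by hand gives

$$
m_\pi L\approx1.03\log(16/\kappa)-0.55
$$

in the dilute limit. At $T=80$ MeV, the capillary parameter is $\eta\approx0.015$.

The results have definite limits. The bound (5.4) is a proved property of the NLO equation of state, but we have not evaluated $\mathcal K$ for physical parameters. The law (5.7) rests on standard effective field theory matching and is not a nonperturbative theorem. Its coefficients, including $\mu_c$, are known here only to NLO.

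The expansion is also not uniform as $\kappa\to\kappa_B$ or $B\to3$. In the latter limit, the lowest Landau level in (5.2) gives $\alpha\simeq-9/(4\pi\sqrt{B-3})$ at $T=0$, and $\alpha\simeq-9T/[2\pi(B-3)]$ at $T>0$. For physical parameters, $|\alpha|$ becomes comparable to $2f^2$ already around $B\approx4m_\pi^2$. Below that field, we do not claim to settle the order of the transition. Moreover, the profile (4.4), unlike the thermodynamics, requires $\eta\log(1/\kappa)\ll1$, since thermal roughness eventually smears each wall.

Finally, we have treated the magnetic field as external and considered only neutral, monotonic, one-dimensional profiles. The competition with charged pion crystals and domain-wall Skyrmions [5–7] is a separate problem. The ground state found here supplies the background needed to study it at NLO.

## A Floquet exponent and resolvents

### A.1 Variation of the exponent

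Let $\psi_>$ and $\psi_<$ be the growing and decaying Floquet solutions of $\psi''=(s+V)\psi$, normalized by $\psi_<\psi_>'-\psi_<'\psi_>=1$. Then $R=\psi_>\psi_<$, and

$$
R''=2(s+V)R+2\psi_>'\psi_<'. \tag{A.1}
$$

With $\phi$ as the independent variable, the equation becomes

$$
\frac{d}{d\phi}\begin{pmatrix}\psi\\\psi'\end{pmatrix}=\frac1q\begin{pmatrix}0&1\\s+V&0\end{pmatrix}\begin{pmatrix}\psi\\\psi'\end{pmatrix}.
$$

The interval $0\le\phi\le2\pi$ does not change when the profile is varied. The right and left eigenvectors of the monodromy matrix with eigenvalue $e^\gamma$ are $(\psi_>,\psi_>')^T$ and $(-\psi_<',\psi_<)$. First-order perturbation theory therefore gives

$$
\delta\gamma=\oint d\phi\Big\{\big[(s+V)R-\psi_>'\psi_<'\big]\,\delta\frac1q+\frac Rq\,\delta(s+V)\Big\}. \tag{A.2}
$$

Varying $s$ shows that $\partial_s\gamma=\oint R\,dz$. Thus $\gamma-Lw$ has the same $s$-derivative as the subtracted logarithm of the determinant per period. Both vanish as $s\to\infty$, so they coincide.

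Varying the profile instead gives $\delta V=-q^2(\partial V/\partial q)\,\delta(1/q)$. Together with (A.1), this proves (3.8).

### A.2 Polynomial solutions

The resolvent satisfies the classical identities

$$
R'''=4(s+V)R'+2V'R,\qquad R'^2-2RR''+4(s+V)R^2=1. \tag{A.3}
$$

The solutions of the first equation are spanned by $\psi_>^2$, $\psi_>\psi_<$ and $\psi_<^2$. For $\gamma>0$, its periodic solution is therefore unique up to a factor.

On the CSL, $V=h-\beta x$, with $\beta=2$ for neutral and $\beta=6$ for charged pions. Put $R=Q(x)/2\sqrt\Delta$, where $Q$ is at most quadratic. By (2.6), the first equation becomes

$$
6(-3x^2+2hx-g)Q_{xx}+[(4\beta-12)x-4s]Q_x+2\beta Q=0.
$$

For $\beta=2$, it is solved by $Q=x+s$. For $\beta=6$ and $Q=9x^2+ax+b$, it requires $a=3s-9h$ and $b=sa/3+9g$.

The left-hand side of the second equation in (A.3) is now a constant polynomial in $x$. Evaluating it at $x=0$ gives

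$$
\Delta=Q(0)\big[(s+h)Q(0)+gQ_x(0)\big].
$$

With $h^2=1+4g$, this yields (3.9).

Equation (3.8) then gives $N_0=2(s+h-2x)Q-Q''/2$ and $N_\pm=(2s+2h-4x)Q-Q''/2$. Here $Q''/2=-3x^2+2hx-g$ in the neutral case, and

$$
Q''/2=-90x^3+(72h-3a)x^2+(2ah-54g)x-ag
$$

in the charged case. Collecting powers of $x$ gives (3.10).

## B Behavior at small pressure

### B.1 Proof of the uniform bound

For $0\le\kappa\le\kappa_1$, the charged sums run over $s\ge B$, a finite distance above all zeros of $\Delta_\pm$. Their integrands are thus smooth in $\kappa$. After the subtraction (3.6), they and their $\kappa$-derivatives are uniformly $O(s^{-5/2})$. The charged contributions to $A$ and $C$ are therefore smooth on $[0,\kappa_1]$, and the contribution to $A$ vanishes at $\kappa=0$. The same holds for the neutral modes with $s\ge1$.

For the neutral modes with $s<1$, put $\tau\equiv\sqrt{s/(s+\kappa)}$. Both $s(s+h)/\sqrt{\Delta_0}$ and $s/\sqrt{\Delta_0}$ have the form $\tau\,y(s,\kappa)$, with $y$ smooth for $s,\kappa\ge0$. Replacing $\tau$ by one gives another smooth contribution, which again vanishes in $A$ at $\kappa=0$. The remainder is, up to a sign,

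$$
S(\kappa)=\int_0^1ds\,D(s)\,(1-\tau)\,y(s,\kappa),\qquad D(s)=\frac{T}{8\pi}\,\#\{n:\omega_n^2\le s\}\le\frac{T+\sqrt s/\pi}{8\pi}.
$$

At $T=0$, the density is $D=\sqrt s/8\pi^2$ and obeys the same bound. Since $1-\tau^2=\kappa/(s+\kappa)$,

$$
0\le\frac{1-\tau}\kappa\le\frac1{s+\kappa},\qquad
\Big|\kappa\partial_\kappa\frac{1-\tau}{\kappa}\Big|=\frac{(1-\tau)^2(2+\tau)}{2\kappa}\le\frac{\kappa}{(s+\kappa)^2}.
$$

Integration over $s$ gives $S/\kappa=O(L_0)$ and $\kappa\partial_\kappa(S/\kappa)=O(1)$. We used that $L_0$ is comparable to $1+\log(1+1/\kappa)$ on $(0,\kappa_1]$. It follows that

$$
\frac Ag=O(L_0),\qquad \kappa\partial_\kappa\frac Ag=O(1),\qquad C=C(0)+O(\kappa L_0),\qquad \kappa\partial_\kappa C=O(\kappa L_0).
$$

The functions $J$, $\kappa\partial_\kappa L_0$ and $\kappa L_0^2$ are bounded, and $\partial_\kappa J=L_0/2$. Inserting these estimates in (4.6) proves both inequalities (5.4).

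### B.2 The constant in the dilute limit

At fixed $s$ and to first order in $\kappa$, the neutral and charged integrands in (4.2) are, respectively,

$$
-\kappa\Big[\frac1w-\frac1{2w^3}-\frac1{2sw^3}\Big],\qquad
-\kappa\Big[\frac1w+\frac{15}{2w^3}+\frac{3}{2w^3}\Big(\frac1s+\frac{16}{s-3}\Big)\Big].
$$

By dominated convergence, these expansions may be summed term by term, except for the $n=0$ neutral mode at $T>0$. This gives (5.2).

The exceptional mode has the measure $(T/8\pi)\,ds$. Split its subtracted integral at a point $s_0$ with $\kappa\ll s_0\ll1$. To order $\kappa$, the two pieces are

$$
\int_0^{s_0}(1-\tau)\,ds\simeq\frac\kappa2\Big(\log\frac{4s_0}\kappa-1\Big),\qquad
\frac\kappa2\int_{s_0}^\infty\frac{ds}{sw^3}\simeq\frac\kappa2\Big(\log\frac4{s_0}-2\Big).
$$

Their sum is independent of $s_0$ and contributes $(\kappa T/16\pi)[\log(16/\kappa)-3]$ to $A$, as stated in section 5.1.

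### B.3 Zero temperature

At $T=0$, one has $I_0=0$, $H_0=-1/8\pi^2$ and $\langle1/sw^3\rangle_0=1/4\pi^2$. With $\psi$ now denoting the digamma function,

$$
I_\pm=\frac{2B\log\Gamma(\frac12+\frac1{2B})-B\log2\pi+\log2B+1}{8\pi^2},\qquad
H_\pm=-\frac{1+\log2B+\psi(\frac12+\frac1{2B})}{4\pi^2}.
$$

Doing the frequency integral in the charged bracket of (5.2), with $B_j\equiv(2j+1)B$, turns it into

$$
\frac{B}{4\pi^2}\sum_{j=0}^\infty\Big[\frac{2}{\sqrt{B_j}}\arctan\frac1{\sqrt{B_j}}+\frac4{\sqrt{B_j-3}}\arctan\frac2{\sqrt{B_j-3}}-\frac{10}{B_j+1}\Big].
$$

For $B=5$, the first three terms of the sum are $1.412$, $0.110$ and $0.038$, and the tail adds $0.076$. Also, $I_\pm\approx-0.0241$ and $H_\pm\approx-0.0446$. With the low-energy constants of section 6, this gives $\alpha\approx-0.41$ and $C(0)\approx0.046$, to be compared with $2f^2\approx0.73$.
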